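\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}

\numberwithin{equation}{section}

\begin{document}

\title[Johnson-Schechtman and Khinchine inequalities]{The sharp range of the noncommutative Johnson-Schechtman and Khinchine inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the symmetric quasi-Banach spaces in which the Johnson-Schechtman and Khinchine inequalities hold for random variables independent in the sense of Junge and Xu. The lower estimates hold in every such space, and the upper estimates hold exactly when the space has the Kruglov property. The modular versions hold exactly under the $\Delta_2$-condition. The proofs rest on estimates of distribution functions. These also place the tail of every independent sum between the tails of the corresponding free and classical sums.
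\end{abstract}

\maketitle

\section{Introduction}

Let $f_k,$ $k\geq1,$ be independent mean zero random variables and let $2\leq p<\infty.$ Rosenthal \cite{R} showed that
$$\Big\|\sum_kf_k\Big\|_p\approx_p\Big(\sum_k\|f_k\|_p^p\Big)^{\frac1p}+\Big(\sum_k\|f_k\|_2^2\Big)^{\frac12}.$$
The right hand side depends only on the disjoint sum $\bigoplus_kf_k.$ Johnson and Schechtman \cite{JS} found the same phenomenon in every symmetric space $E$ on $(0,1)$ which contains some $L_q,$ $q<\infty$:
\begin{equation}\label{JS}
\Big\|\sum_kf_k\Big\|_E\approx_E\Big\|\bigoplus_kf_k\Big\|_{Z_E^2}
\end{equation}
(all notation is explained in Section \ref{prel}). Through the work of Braverman \cite{Br} and of Astashkin, Sukochev and Zanin \cite{AS05,A08,AS10,ASZ}, it is known that the validity of \eqref{JS} is governed by the Kruglov property, that is, by the boundedness of the Kruglov operator $K$ on $E.$ For freely independent variables, no such restriction is needed \cite{V,JPX,SZ,JSXZ}.

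Junge and Xu \cite{JX} introduced a notion of independence which includes the classical, free, fermionic and $q$-Gaussian ones, and proved Rosenthal inequalities for it when $1<p<\infty.$ From now on, independence is understood in their sense (Definition \ref{indep}). Given random variables $x_k$ on a noncommutative probability space $(\M,\tau),$ we write
$$S=\sum_{k\geq1}x_k,\qquad Q=\Big(\sum_{k\geq1}x_k^2\Big)^{\frac12},\qquad X=\sum_{k\geq1}x_k\otimes e_k.$$
Our starting point is the following result of Jiao, Sukochev and Zanin \cite[Theorems 1.2 and 1.4]{JSZ}.

\begin{thm}\label{old} Let $E$ be a symmetric Banach function space on $(0,1),$ let $x_k\in E(\M)$ be independent and mean zero, and let $1<p\leq q<\infty.$ Then $\|S\|_E\lesssim_E\|X\|_{Z_E^2}$ if $E\in{\rm Int}(L_1,L_q),$ and $\|X\|_{Z_E^2}\lesssim_E\|S\|_E$ if $E\in{\rm Int}(L_p,L_\infty).$ If $E\in{\rm Int}(L_p,L_q),$ then
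$$\|S\|_E\approx_E\|X\|_{Z_E^2}\approx_E\|Q\|_E.$$
\end{thm}

Whether the condition on $E$ is sharp was left open in \cite{JSZ}. Related inequalities for martingales were obtained in \cite{RW,JSZZ,JZZ}. The growth of the constants in $L_p$ was studied in \cite{JZ}, and the optimal order $p/\log p$ was recently reached in \cite{JOWZ}. Sums of independent copies in $L_1$ were treated in \cite{JP}. A noncommutative Kruglov operator was constructed in \cite{JuSZ} and used in \cite{HSZ} to build isomorphisms of spaces with the Kruglov property. To our knowledge, the range of spaces for general independent sequences has remained undetermined.

Our first main result settles this question. Series are summed in measure, and the quasi-norm or modular of a divergent series is $+\infty.$ In Theorems \ref{js thm}--\ref{kh thm}, the implicit constants depend only on the constant in the quasi-triangle inequality of $E$ and, in the mean zero case, on the norm of the inclusion $E\subset L_1.$ In particular, they are absolute for Banach spaces.

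\begin{thm}\label{js thm} Let $E$ be a symmetric quasi-Banach function space on $(0,1)$ and let $x_k\in E(\M),$ $k\geq1,$ be independent. Assume either that the $x_k$ are symmetrically distributed, or that they are mean zero and $E\subset L_1$ (an inclusion which holds for every Banach $E$).
\begin{enumerate}[{\rm (i)}]
\item With no further condition on $E,$
$$\Big\|\sum_{k\geq1}x_k\otimes e_k\Big\|_{Z_E^2}\lesssim_E\Big\|\sum_{k\geq1}x_k\Big\|_E.$$
\item If $E$ has the Kruglov property, then
$$\Big\|\sum_{k\geq1}x_k\Big\|_E\lesssim_E\|K\|_{E\to E}\Big\|\sum_{k\geq1}x_k\otimes e_k\Big\|_{Z_E^2}.$$
\item Conversely, if $\|S\|_E\leq A\|X\|_{Z_E^2}$ for all independent symmetrically distributed sequences, then $E$ has the Kruglov property and $\|K\|_{E\to E}\lesssim_EA.$
\end{enumerate}
\end{thm}

Thus the two-sided estimate holds, for instance, in $L_1,$ $L\log L$ and $\exp(L),$ and, for symmetrically distributed variables, in $L_{1,\infty}$ and $L_p,$ $0<p<1.$ The inclusion $E\subset L_1$ cannot be dropped in the mean zero case (Remark \ref{L1 rmk}). The next two theorems complete \cite[Corollary 1.3 and Theorem 1.4]{JSZ} in the same way. All three are proved in Section \ref{space section}.

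\begin{thm}\label{pos thm} Let $E$ be a symmetric quasi-Banach function space on $(0,1).$ For positive independent $x_k\in E(\M),$ we have $\|X\|_{Z_E^1}\lesssim_E\|S\|_E.$ The reverse inequality holds for all such sequences if and only if $E$ has the Kruglov property, and its best constant is equivalent to $\|K\|_{E\to E}.$
\end{thm}

\begin{thm}\label{kh thm} Under the assumptions of Theorem \ref{js thm},
$$\Big\|\Big(\sum_{k\geq1}x_k^2\Big)^{\frac12}\Big\|_E\lesssim_E\Big\|\sum_{k\geq1}x_k\Big\|_E.$$
The reverse inequality holds for all such sequences if and only if $E$ has the Kruglov property. In that case, $\|S\|_E\lesssim_E\|K\|_{E\to E}\|Q\|_E.$
\end{thm}

The modular inequalities of \cite[Theorem 1.6]{JSZ} require an Orlicz function which is $p$-convex and $q$-concave with $1<p\leq q<\infty.$ In Section \ref{modular section} we find the exact condition. For classical and free independence, compare \cite{JSXZ}.

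\begin{thm}\label{mod thm} Let $\Phi$ be an Orlicz function satisfying the $\Delta_2$-condition and let $x_k\in L_\Phi(\M),$ $k\geq1,$ be independent.
\begin{enumerate}[{\rm (i)}]
\item If the $x_k$ are positive, then $\tau(\Phi(S))\approx_\Phi\int_0^1\Phi(\mu(s,X))ds+\Phi(\|X\|_1).$
\item If they are mean zero, then $\tau(\Phi(|S|))\approx_\Phi\int_0^1\Phi(\mu(s,X))ds+\Phi(\|X\|_{L_1+L_2}).$
\item If they are mean zero, then $\tau(\Phi(|S|))\approx_\Phi\tau(\Phi(Q)).$
\end{enumerate}
Each of these assertions fails for every Orlicz function without the $\Delta_2$-condition.
\end{thm}

In place of the interpolation and duality used in \cite{JSZ}, we estimate the distribution function $d_S(t)=\tau(e_{(t,\infty)}(|S|))$ directly; see Theorem \ref{chain}. The same method shows that free and classical independence are the two extreme cases of independence. No symmetry, centering or integrability is assumed here.

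\begin{thm}\label{comp thm} Let $x_1,\dots,x_n$ be independent random variables. Let $f_k$ be classically independent and $y_k$ freely independent, with $f_k$ and $y_k$ distributed as $x_k.$ There is an absolute constant $C$ such that, for $t>0$ and $0<\varepsilon\leq1,$
$$d_{\sum y_k}(Ct)\leq Cd_S(t),\qquad d_S((1+\varepsilon)t)\leq\frac{C}{\varepsilon^3}\,\PP\Big(\Big|\sum_kf_k\Big|>t\Big).$$
\end{thm}

The factor $1+\varepsilon$ cannot be replaced with $1$ (Remark \ref{eps rmk}). We also obtain a L\'evy maximal inequality. The earlier version \cite[Theorem 2.4]{SMT} assumes that the partial sums commute with $S.$

\begin{thm}\label{levy thm} Let $x_1,\dots,x_n$ be independent and symmetrically distributed. For every $t>0,$ there is a projection $q\in\M$ such that
$$\max_{j\leq n}\Big\|\Big(\sum_{k\leq j}x_k\Big)q\Big\|_\infty\leq240t,\qquad\tau(1-q)\leq2^{10}d_S(t).$$
\end{thm}

These two theorems are proved in Section \ref{comp section}. The main difficulty throughout is that the distribution of $S$ is neither determined by those of the summands nor invariant under changes of signs, so the classical reflection argument is unavailable. Our substitute is Lemma \ref{large}, which uses the near-orthogonality of independent projections of small trace. We also rely on a recent trace inequality of Kumar and Meka \cite{KM}.

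\section{Preliminaries}\label{prel}

\subsection{Noncommutative symmetric spaces}
Let $\N$ be a von Neumann algebra with a faithful normal semifinite trace $\nu.$ For a $\nu$-measurable operator $x,$ set
$$d_x(t)=\nu(e_{(t,\infty)}(|x|)),\qquad\mu(s,x)=\inf\{t\geq0:\ d_x(t)\leq s\},$$
where $e_I(\cdot)$ denotes a spectral projection. Then $\mu(s,x)\leq t$ if and only if $d_x(t)\leq s.$ We use the following facts from \cite{FK} freely: $d_{x^*}=d_x;$ $d_x\leq d_y$ when $0\leq x\leq y;$ and
$$d_{x+y}(s+t)\leq d_x(s)+d_y(t),\qquad d_{uxv}(\|u\|_\infty\|v\|_\infty t)\leq d_x(t),\qquad s,t\geq0.$$
In particular, if $p$ is a projection, then
\begin{equation}\label{rank}
x(1-p)=y(1-p)\quad\Longrightarrow\quad d_x(t)\leq d_y(t)+\nu(p).
\end{equation}

A quasi-Banach function space $E$ on $(0,1)$ is symmetric if $g\in E$ and $\mu(f)\leq\mu(g)$ imply $f\in E$ and $\|f\|_E\leq\|g\|_E.$ We normalise $\|\chi_{(0,1)}\|_E=1$ and let $\kappa$ be the constant in the quasi-triangle inequality. If $E$ is a Banach space, then $\|f\|_1\leq\|f\|_E.$ The class of interpolation spaces for the couple $(L_p,L_q)$ is denoted by ${\rm Int}(L_p,L_q).$

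Throughout, $\tau$ is a faithful normal tracial state on $\M.$ A random variable is a self-adjoint operator affiliated with $\M.$ The space $E(\M)$ consists of the measurable $x$ with $\|x\|_E:=\|\mu(x)\|_E<\infty.$ For $0\leq y\in L_2(\M),$ $y\neq0,$ the Paley-Zygmund inequality reads
\begin{equation}\label{PZ}
d_y(\lambda\tau(y))\geq(1-\lambda)^2\frac{\tau(y)^2}{\tau(y^2)},\qquad0<\lambda<1.
\end{equation}

\subsection{Domination of distribution functions}
For operators $x,y$ on possibly different probability spaces, we write $x\preceq y$ if
$$d_x(Ct)\leq Cd_y(t),\qquad t>0,$$
with an absolute constant $C\geq1.$ Equivalently, $\mu(s,x)\leq C\mu(s/C,y)$ for $s>0.$ This relation is transitive, and $x,x'\preceq y$ implies $x+x'\preceq y.$ It passes to limits in measure, because $x_n\to x$ gives $d_x(2t)\leq\liminf d_{x_n}(t)$ and $\limsup d_{x_n}(2t)\leq d_x(t).$ Dilation by $2$ has norm at most $2\kappa$ on $E,$ so that
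\begin{equation}\label{dom E}
x\preceq y\quad\Longrightarrow\quad\|x\|_E\lesssim_\kappa\|y\|_E.
\end{equation}
For integrable $x,$ put $\widehat x=|x|+\|x\|_1.$ By \eqref{dom E} for $L_1,$ the relation $x\preceq y$ implies $\widehat x\preceq\widehat y.$

\subsection{$Z_E^p$ spaces and the Kruglov operator}
Let $e_k$ be the unit vectors of $\ell_\infty.$ The operator $X=\sum_kx_k\otimes e_k$ is affiliated with $\M\bar\otimes\ell_\infty,$ and $d_X=\sum_kd_{x_k}.$ This defines $\mu(X),$ possibly with infinite values. For $p=1,2,$ set
$$\rho_p(X)=\big\|\min\{\mu(X),\mu(1,X)\}\big\|_{L_p(0,\infty)},\qquad\|X\|_{Z_E^p}=\|\mu(X)\chi_{(0,1)}\|_E+\rho_p(X).$$
It is convenient to combine both terms into one function on $(0,1),$
$$g_p(X)=\mu(X)\chi_{(0,1)}+\rho_p(X).$$
We have $\rho_p(X)\geq\mu(1,X)$ and
\begin{equation}\label{g norms}
\|g_p(X)\|_E\approx_\kappa\|X\|_{Z_E^p},\qquad\|g_p(X)\|_1\approx\|X\|_{L_1+L_p}.
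\end{equation}
The second relation follows from Holmstedt's formula \cite{H}, according to which $\|X\|_{L_1+L_p}\approx\|\mu(X)\chi_{(0,1)}\|_1+\|\mu(X)\chi_{(1,\infty)}\|_p.$ Hence, for $E\subset L_1,$ our quasi-norm is equivalent to the expression $\|\mu(X)\chi_{(0,1)}\|_E+\|X\|_{L_1+L_p}$ used in \cite{JSZ}.

Let $N$ be a Poisson variable with parameter $1$ and let $\omega_1,\omega_2,\dots$ be uniform on $(0,1),$ all classically independent. The Kruglov operator is $Kf=\sum_{i=1}^Nf(\omega_i).$ The space $E$ has the Kruglov property if $\|K\|_{E\to E}=\sup_{\|f\|_E\leq1}\|Kf\|_E$ is finite. For $f\geq0$ and $\theta>0,$
\begin{equation}\label{K facts}
\|Kf\|_1=\|f\|_1,\qquad\log\E e^{\theta Kf}=\int_0^1(e^{\theta f}-1),\qquad d_{Kf}\geq1-e^{-d_f}\geq\tfrac12d_f.
\end{equation}
In particular, $f\preceq Kf.$

\subsection{Independence}
\begin{defi}[\cite{JX}]\label{indep} Unital von Neumann subalgebras $\M_k\subset\M$ are independent if $\tau(xy)=\tau(x)\tau(y)$ whenever $x\in\M_k$ and $y$ belongs to the von Neumann algebra generated by the $\M_j,$ $j\neq k.$ Random variables are independent if the algebras they generate are independent.
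\end{defi}

In particular, the trace of a product of two or three elements from distinct algebras $\M_k$ is the product of their traces.

A random variable $x$ is symmetrically distributed if $x$ and $-x$ have the same distribution. The variable $\tilde x=x\otimes1-1\otimes x$ always has this property. It is a difference of two classically independent copies of $x.$ So, for every median $m$ of $x,$ the usual symmetrisation inequalities hold:
\begin{equation}\label{sym}
d_{x-m}(t)\leq2d_{\tilde x}(t),\qquad d_{\tilde x}(2t)\leq2d_x(t).
\end{equation}
If the $\M_k$ are independent, then so are the $\M_k\bar\otimes\M_k$: check this on elementary tensors and use normality. Thus symmetrisation preserves independence.

We need Voiculescu's inequality \cite{V} (see also \cite{JPX}). For bounded, freely independent, mean zero random variables $z_k,$
\begin{equation}\label{voic}
\Big\|\sum_kz_k\Big\|_\infty\leq\max_k\|z_k\|_\infty+2\Big(\sum_k\tau(z_k^2)\Big)^{\frac12}.
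\end{equation}

\subsection{Conditional expectations}
For a set $I$ of indices, let $\cE_I$ be the trace preserving conditional expectation onto the algebra generated by the $\M_k,$ $k\in I.$ Let $B=\sum_{k=1}^nb_k,$ where $b_k\in\M_k$ are self-adjoint and mean zero. Independence and Kadison's inequality give
\begin{equation}\label{cond}
\cE_I(B)=\sum_{k\in I}b_k,\qquad\Big(\sum_{k\in I}b_k\Big)^2\leq\cE_I(B^2).
\end{equation}
Cuculescu's inequality \cite{Cu} provides, for $0\leq w\in L_1(\M)$ and $\lambda>0,$ a projection $q$ such that
\begin{equation}\label{cuc}
q\,\cE_{\{1,\dots,j\}}(w)\,q\leq\lambda\quad\mbox{for all }j,\qquad\tau(1-q)\leq\tau(w)/\lambda.
\end{equation}

\section{Truncation lemmas}\label{trunc section}

In this section and the next, sequences are finite and indexed by $1\leq k\leq n.$ Lemmas \ref{large}--\ref{structure} show that, if $d_S(t)$ is small, then the summands can be truncated at a level comparable to $t$ at a cost comparable to $d_S(t).$ Lemmas \ref{km} and \ref{overshoot} deal with the truncated sum. Put
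$$h_X(t)=\sum_k\tau\big(\min\{1,x_k^2/t^2\}\big)=\int_0^12u\,d_X(ut)\,du.$$
This function is continuous and nonincreasing on $(0,\infty),$ and it tends to $0$ at infinity.

\begin{lem}\label{large} Let $x_k$ be independent and symmetrically distributed. If $h_X(t)\leq\frac1{64},$ then $d_X(t)\leq2d_S(t/4).$
\end{lem}
\begin{proof} We may take $t=1.$ Set
$$p_k=e_{(1,\infty)}(|x_k|),\quad b_k=x_k(1-p_k),\quad B=\sum_kb_k,\quad\gamma=\sum_k\tau(p_k),\quad\sigma^2=\sum_k\tau(b_k^2).$$
Then $\tau(b_k)=0,$ $\gamma=d_X(1)$ and $\gamma+\sigma^2=h_X(1)\leq\frac1{64}.$ We work in $\M\otimes M_n(\mathbb C)$ with the trace $\nu=\tau\otimes{\rm Tr}$ and matrix units $e_{k,l},$ and we identify $\M$ with $\M\otimes e_{1,1}.$ Let
$$V=\sum_kp_k\otimes e_{k,1},\qquad P=\sum_kp_k\otimes e_{k,k},\qquad D=\sum_kx_kp_k\otimes e_{k,k}.$$
Thus $S=V^*DV+B$ and $d_D(1)=\gamma.$

We first invert $V$ on most of $P.$ The operator $\Gamma=VV^*=\sum_{k,l}p_kp_l\otimes e_{k,l}$ satisfies $\Gamma=P\Gamma P$ and
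$$\|\Gamma-P\|_2^2=\sum_{k\neq l}\tau(p_kp_l)\leq\gamma^2.$$
Hence $q=e_{[1/2,\infty)}(\Gamma)\leq P$ and, by Chebyshev's inequality, $\nu(P-q)\leq4\gamma^2.$ Define $W=V^*\Gamma^{-1}q,$ the inverse being taken on the range of $q.$ Then $VW=q$ and $W^*W=\Gamma^{-1}q\leq2,$ and therefore
\begin{equation}\label{compress}
qDq=W^*SW-W^*BW.
\end{equation}

Next, $b_kp_k=0,$ so independence yields
$$\|BV^*\|_2^2=\sum_k\|Bp_k\|_2^2=\sum_k\sum_{j,l\neq k}\tau(p_kb_jb_l)=\sum_k\tau(p_k)\sum_{l\neq k}\tau(b_l^2)\leq\gamma\sigma^2.$$
It follows that $\|W^*BW\|_2^2\leq8\gamma\sigma^2$ and $d_{W^*BW}(\frac12)\leq32\gamma\sigma^2.$

Finally, $D-qDq=(P-q)D+qD(P-q)$ has support of trace at most $8\gamma^2.$ By \eqref{compress},
$$\gamma=d_D(1)\leq d_{W^*SW}(\tfrac12)+32\gamma\sigma^2+8\gamma^2\leq d_S(\tfrac14)+\tfrac12\gamma.\qedhere$$
\end{proof}

\begin{lem}\label{small} Let $x_k$ be independent and symmetrically distributed. If $d_S(t)<2^{-9},$ then $h_X(20t)<\frac1{64}$ and $d_X(20t)\leq2d_S(t).$
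\end{lem}
\begin{proof} The second assertion follows from the first one and Lemma \ref{large}. Suppose that the first one fails. Then $h_X$ takes the value $\frac1{64}$ at a point of $[20t,\infty).$ After rescaling, $h_X(1)=\frac1{64}$ and $t\leq\frac1{20}.$ We keep the notation of the preceding proof. Lemma \ref{large} gives $\gamma<2^{-8},$ whence $\sigma^2>\frac3{256}$ and $\frac\sigma2>\frac1{20}\geq t.$

For bounded independent mean zero $y$ and $b,$ the inequality $\tau(ybyb)\leq\tau(y^2b^2)$ gives
$$\tau((y+b)^4)\leq\tau(y^4)+6\tau(y^2)\tau(b^2)+\tau(b^4).$$
By induction, $\tau(B^4)\leq3\sigma^4+\sigma^2.$ Applying \eqref{PZ} to $B^2$ with $\lambda=\frac14,$ we obtain
$$d_B(t)\geq d_B(\tfrac\sigma2)\geq\frac{9}{16(3+\sigma^{-2})}\geq\frac9{16\cdot89}>\frac3{512}.$$
By \eqref{rank}, $d_S(t)\geq d_B(t)-\gamma>2^{-9},$ which is a contradiction.
\end{proof}

\begin{lem}\label{structure} Let $x_k$ be arbitrary independent random variables with medians $m_k.$ Let $t>0$ and suppose that $\delta=d_S(t)<2^{-10}.$ Define
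\begin{gather*}
p_k=e_{(40t,\infty)}(|x_k-m_k|),\qquad v_k=(x_k-m_k)(1-p_k),\qquad b_k=v_k-\tau(v_k),\\
p=\bigvee_kp_k,\qquad B=\sum_kb_k,\qquad c=\sum_k(m_k+\tau(v_k)).
\end{gather*}
Then $S(1-p)=(B+c)(1-p)$ and
\begin{equation}\label{struct est}
\sum_k\tau(p_k)\leq8\delta,\qquad\|b_k\|_\infty\leq80t,\qquad\sum_k\tau(b_k^2)\leq\sum_k\tau(v_k^2)\leq50t^2,\qquad|c|\leq11t.
\end{equation}
\end{lem}
\begin{proof} The identity holds because $S-B-c=\sum_k(x_k-m_k)p_k.$ By \eqref{sym}, $d_{\tilde S}(2t)\leq2\delta<2^{-9}.$ Apply Lemma \ref{small} to the $\tilde x_k$ and use \eqref{sym} again. For $X^\circ=\sum_k(x_k-m_k)\otimes e_k,$ this gives
\begin{equation}\label{Xcirc}
d_{X^\circ}(40t)\leq8\delta,\qquad h_{X^\circ}(40t)\leq\tfrac1{32}.
\end{equation}
The first and third estimates in \eqref{struct est} follow, and the second one is clear. By Chebyshev's inequality, $d_B(10t)\leq\frac12.$ So the scalar operator $c$ satisfies
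$$d_c(11t)\leq d_S(t)+d_B(10t)+\tau(p)\leq9\delta+\tfrac12<1,$$
which means that $|c|\leq11t.$
\end{proof}

The next lemma and its proof are due to Kumar and Meka \cite{KM} in the case of matrices. The case of free variables was obtained earlier by Hein\"avaara \cite{He}. We give their argument in the form needed for a finite von Neumann algebra. Write $s_+=\max\{s,0\},$ $B_k=b_1+\dots+b_k,$ $B_0=0$ and $B=B_n.$

\begin{lem}\label{km} Let $b_k$ be bounded independent random variables and let $\xi_k$ be classically independent, with $\xi_k$ distributed as $b_k.$ For $u\in\mathbb R,$
\begin{equation}\label{one step}
\tau\big((B_k-u)_+^3\big)\leq\E\,\tau\big((B_{k-1}+\xi_k-u)_+^3\big).
\end{equation}
Consequently, for $u,\theta\in\mathbb R,$
\begin{equation}\label{cubic}
\tau\big((B-u)_+^3\big)\leq\E\Big(\sum_k\xi_k-u\Big)_+^3,\qquad\tau(e^{\theta B})\leq\prod_k\tau(e^{\theta b_k}).
\end{equation}
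\end{lem}
\begin{proof} For \eqref{one step}, it suffices to show that $\tau((x-y)_+^3)\leq\E(\xi-\eta)_+^3,$ where $x,y$ are bounded and independent and $\xi,\eta$ are their classically independent copies. Adding the same constant to both, we may assume that $x,y\geq0.$

For self-adjoint $z,w\in\M,$ the H\"older and Young inequalities give $\tau(z_+^2w)\leq\tau(z_+^2w_+)\leq\frac23\tau(z_+^3)+\frac13\tau(w_+^3).$ That is,
\begin{equation}\label{klein}
\tau(z_+^3)-\tau(w_+^3)\leq3\tau(z_+^2(z-w)).
\end{equation}
Let $z_s=\min\{x,s\}-\min\{y,s\}$ and $L(s)=\tau((z_s)_+^3),$ $s\geq0.$ Then $L(0)=0,$ $L(s)=\tau((x-y)_+^3)$ for large $s,$ and $L$ is Lipschitz by \eqref{klein}. For $r<s,$ we have $z_s-z_r\leq(s-r)e_{(r,\infty)}(x),$ so \eqref{klein} gives
$$L(s)-L(r)\leq3(s-r)\tau\big(z_s^2e_{(r,\infty)}(x)\big).$$
Put $q_s=e_{[s,\infty)}(x)$ and note that $z_sq_s=(s-y)_+q_s.$ Letting $r\uparrow s,$ we find that, for almost every $s,$
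$$L'(s)\leq3\|z_sq_s\|_2^2=3\tau\big((s-y)_+^2q_s\big)=3\E\big((s-\eta)_+^2\chi_{\{\xi\geq s\}}\big).$$
Integration over $s>0$ proves the claim.

The first inequality in \eqref{cubic} follows from \eqref{one step} by induction. The second one follows from the first one for $\pm b_k,$ since $e^{\theta s}=\frac{\theta^4}6\int_{\mathbb R}(s-u)_+^3e^{\theta u}du$ for $\theta>0.$
\end{proof}

\begin{lem}\label{overshoot} Let $b_k$ be independent and mean zero, with $\|b_k\|_\infty\leq a$ and $\sum_k\tau(b_k^2)\leq a^2.$ Then
$$\tau\big((B-u)_+^3\big)\leq64a^3\,\tau\big(e_{(u,\infty)}(B)\big),\qquad u\geq-a.$$
\end{lem}
\begin{proof} Let $z=(B-u)_+$ and $\beta=\tau(e_{(u,\infty)}(B)).$ We may assume that $a,\beta>0.$ By Taylor's formula, $(s+\xi)_+^3\leq s_+^3+3s_+^2\xi+3(s+a)_+\xi^2$ for $|\xi|\leq a.$ Hence \eqref{one step} gives
$$\tau\big((B_k-u-a)_+^3\big)\leq\tau\big((B_{k-1}-u-a)_+^3\big)+3\tau(b_k^2)\,\tau\big((B_{k-1}-u)_+\big).$$
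By \eqref{cond}, $B_{k-1}-u\leq\cE_{\{1,\dots,k-1\}}(z),$ so the last trace is at most $\|z\|_1\leq\beta^{2/3}\|z\|_3.$ Summing over $k$ and using $u+a\geq0,$ we get
$$\|(B-u-a)_+\|_3^3\leq3a^2\beta^{2/3}\|z\|_3.$$
On the other hand, $\|z\|_3\leq\|(B-u-a)_+\|_3+a\beta^{1/3}.$ Thus the number $r=\|z\|_3/(a\beta^{1/3})$ satisfies $r\leq(3r)^{1/3}+1,$ which forces $r\leq4.$
\end{proof}

\section{Comparison and maximal inequalities}\label{comp section}

\begin{proof}[Proof of Theorem \ref{comp thm}] The quantities estimated in \eqref{struct est} depend only on $t,$ the medians and the distributions of the individual summands. Once \eqref{struct est} is known for one of the sequences $\{x_k\},$ $\{f_k\},$ $\{y_k\},$ it therefore holds for the other two, with the same $\delta$ and $c.$ Let $B,$ $B^{\rm cl}$ and $B^{\rm free}$ be the respective truncated sums.

First let $\delta=d_S(t).$ We may assume that $\delta<2^{-10}.$ By Lemma \ref{structure} and \eqref{voic},
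$$\|B^{\rm free}+c\|_\infty\leq(80+2\sqrt{50}+11)t\leq106t.$$
So \eqref{rank} gives $d_{\sum y_k}(106t)\leq8\delta.$

Now let $\delta=\PP(|\sum_kf_k|>t),$ and again assume that $\delta<2^{-10}.$ Apply Lemma \ref{structure} to the $f_k.$ In particular, $\PP(|B^{\rm cl}+c|>t)\leq9\delta.$ Note that
$$(|s+c|-t)_+^3=(s-(t-c))_+^3+(-s-(t+c))_+^3$$
and $t\pm c\geq-80t.$ Using \eqref{cubic}, and then Lemma \ref{overshoot} for $\pm B^{\rm cl}$ with $a=80t,$ we obtain
$$\tau\big((|B+c|-t)_+^3\big)\leq\E\big(|B^{\rm cl}+c|-t\big)_+^3\leq576\,(80t)^3\delta.$$
By Chebyshev's inequality and \eqref{rank}, $d_S((1+\varepsilon)t)\leq576\cdot80^3\varepsilon^{-3}\delta+8\delta.$
\end{proof}

\begin{rmk}\label{eps rmk} In $(M_n(\mathbb C),\frac1n{\rm Tr}),$ $n\geq2,$ let $x_1$ and $x_2$ be the projections onto the lines spanned by $(1,0,\dots,0)$ and $(1,\dots,1).$ They are independent, since $\tau(x_1x_2)=n^{-2}.$ Their sum has the eigenvalue $1+n^{-1/2}.$ Thus $d_S(1+\varepsilon)=n^{-1}$ for $0\leq\varepsilon<n^{-1/2},$ while $\PP(f_1+f_2>1)=n^{-2}.$ So the constant in Theorem \ref{comp thm} must grow at least like $\varepsilon^{-2}.$ We do not know which exponent between $2$ and $3$ is optimal.
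\end{rmk}

\begin{lem}\label{subsums} In the setting of Lemma \ref{structure}, put $a=80t.$ There is $0\leq w\in\M$ such that $\tau(w)\leq2304a^2\delta$ and
$$\Big(\sum_{k\in I}b_k\Big)^2\leq4a^2+\cE_I(w),\qquad I\subset\{1,\dots,n\}.$$
\end{lem}
\begin{proof} Since $|c|+t\leq a,$ we have $d_B(a)\leq9\delta$ by \eqref{rank}. Set $w=\frac4a(|B|-a)_+^3.$ Lemma \ref{overshoot} for $\pm B$ gives the bound on $\tau(w).$ As $s^2\leq\frac4a(s-a)^3$ for $s\geq2a,$ we have $B^2\leq4a^2+w.$ It remains to use \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy thm}] If $\delta=d_S(t)\geq2^{-10},$ take $q=0.$ Otherwise, apply Lemmas \ref{structure} and \ref{subsums} with $m_k=0.$ By symmetry, $b_k=x_k(1-p_k).$ Using \eqref{cuc} with $\lambda=5a^2,$ we find a projection $q_0$ such that $\tau(1-q_0)\leq461\delta$ and $q_0B_j^2q_0\leq9a^2$ for all $j.$ Let $q=q_0\wedge(1-p).$ Then $\tau(1-q)\leq469\delta,$ and $(\sum_{k\leq j}x_k)q=B_jq$ has norm at most $3a=240t.$
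\end{proof}

\section{Johnson-Schechtman and Khinchine inequalities for distribution functions}\label{dist section}

From now on, sequences may be infinite. We begin with two lower estimates and one upper estimate.

\begin{lem}\label{square} Let $x_k$ be independent with medians $m_k.$ If $S=\sum_kx_k$ converges, then so does $\sum_k(x_k-m_k)^2,$ and
$$Q^\circ:=\Big(\sum_k(x_k-m_k)^2\Big)^{\frac12}\preceq S.$$
\end{lem}
\begin{proof} Consider first a finite sequence. It is enough to treat those $t$ for which $\delta=d_S(t)<2^{-10}.$ In the notation of Lemmas \ref{structure} and \ref{subsums},
$$\frac14B^2+\frac14\sum_kb_k^2=2^{-n}\sum_I\Big(\sum_{k\in I}b_k\Big)^2\leq4a^2+w',\qquad w'=2^{-n}\sum_I\cE_I(w).$$
Therefore,
$$\sum_kv_k^2\leq2\sum_kb_k^2+2\sum_k\tau(v_k)^2\leq34a^2+8w'.$$
The left hand side agrees with $(Q^\circ)^2$ on $1-p,$ and $\tau(w')=\tau(w).$ By \eqref{rank} and Chebyshev's inequality,
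$$d_{Q^\circ}(480t)=d_{(Q^\circ)^2}(36a^2)\leq8\delta+4a^{-2}\tau(w)\leq10^4\delta.$$

For an infinite sequence, apply this estimate to the blocks $j\leq k\leq l.$ It shows that the partial sums of $\sum_k(x_k-m_k)^2$ are Cauchy in measure. Now pass to the limit.
\end{proof}

\begin{lem}\label{positive} Let $x_k$ be positive and independent. If $S=\sum_kx_k$ converges, then $g_1(X)(s)\leq4\mu(s/8,S)$ for $0<s<1.$
\end{lem}
\begin{proof} By monotone convergence, it suffices to consider a finite sequence. Fix $t>\mu(s/8,S),$ so that $d_S(t)\leq s/8.$ We show that $\mu(s,X)\leq2t$ and $\rho_1(X)\leq2t.$

Let $y=\sum_ke_{(2t,\infty)}(x_k)$ and $\gamma=\tau(y)=d_X(2t).$ The support of $y$ has trace at most $\gamma,$ and $\tau(y^2)\leq\gamma+\gamma^2.$ Since $2ty\leq S,$ we have $d_y(\frac12)\leq s/8.$ Splitting $y$ at the level $\frac12,$ we obtain
$$\gamma\leq\tfrac12\gamma+(\gamma+\gamma^2)^{\frac12}(s/8)^{\frac12}.$$
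Hence $\gamma\leq s(1+\gamma)/2,$ and so $\gamma\leq s.$ That is, $\mu(s,X)\leq2t.$

Suppose now that $\rho=\rho_1(X)>0,$ and let $z=\sum_k\min\{x_k,\mu(1,X)\}\leq S.$ Then $\tau(z)=\rho$ and $\tau(z^2)\leq\rho^2+\mu(1,X)\rho\leq2\rho^2.$ By \eqref{PZ}, $d_S(\rho/2)\geq\frac18>d_S(t).$ Thus $\rho<2t.$
\end{proof}

In the next proof, both the truncation level and the parameter of the Laplace transform are adapted to the tail being estimated. For classical sums, this device is used by Hitczenko and Montgomery-Smith \cite{HM}.

\begin{lem}\label{kruglov} Let $x_k$ be independent with $\rho_2(X)<\infty.$ Put $\lambda=\mu(1,X)$ and $u_k=x_ke_{[0,\lambda]}(|x_k|).$ Then the series $\sum_k(x_k-\tau(u_k))$ converges, and
$$\sum_k(x_k-\tau(u_k))\preceq Kg_2(X).$$
\end{lem}
\begin{proof} Write $g=g_2(X)$ and $\rho=\rho_2(X).$ We have $\|u_k\|_\infty\leq\lambda\leq\rho$ and $\sum_k\tau(u_k^2)\leq\rho^2.$ So the orthogonal series $\sum_k(u_k-\tau(u_k))$ converges in $L_2.$ The series $\sum_k(x_k-u_k)$ converges in measure, because the traces of the supports of its terms add up to $d_X(\lambda)\leq1.$

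Let $T=\sum_{k\leq n}(x_k-\tau(u_k))$ and $t>0.$ It remains to prove that $d_T(3t)\leq10\delta$ whenever $d_{Kg}(t)<\delta<\frac12.$ By \eqref{K facts}, $d_g(t)<2\delta<1.$ Hence $a:=t-\rho\geq\lambda$ and $d_X(a)=d_g(t)<2\delta.$ Set
$$z_k=x_ke_{[0,a]}(|x_k|),\qquad T'=\sum_{k\leq n}(z_k-\tau(u_k)),\qquad f=\min\{g,t\}.$$
Note that $f=\min\{\mu(X),a\}+\rho$ on $(0,1).$ For $\theta>0,$ \eqref{cubic} and the inequality $\log s\leq s-1$ give
$$\log\tau(e^{\pm\theta T'})\leq\sum_{k\leq n}\tau\big(e^{\pm\theta z_k}-1\mp\theta u_k\big).$$
We split each term according to the spectrum of $|x_k|.$ The parts where $|x_k|\leq\lambda$ contribute at most $\sum_{j\geq2}(\theta\rho)^j/j!\leq e^{\theta\rho}-1.$ Since $d_X(\lambda)\leq1,$ the remaining parts contribute at most $\int_0^1(e^{\theta\min\{\mu(X),a\}}-1).$ The function $e^{\theta s}-1$ is superadditive on $[0,\infty),$ so \eqref{K facts} yields
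\begin{equation}\label{laplace}
\tau(e^{\pm\theta T'})\leq\E e^{\theta Kf}.
\end{equation}

The variable $Kf$ is distributed as the value at time $1$ of a compound Poisson process with jumps in $[0,t].$ When this process first exceeds a level $r\geq0,$ it is at most $r+t.$ By the strong Markov property,
$$\PP(Kf>r+2t)\leq\PP(Kf>r)\PP(Kf>t).$$
As $f\leq g,$ it follows that $\PP(Kf>(2j-1)t)\leq\delta^j$ for $j\geq1.$ Choose $\theta$ so that $e^{2\theta t}=\frac1{2\delta}.$ Then
$$\E e^{\theta Kf}\leq e^{\theta t}+\sum_{j\geq1}e^{(2j+1)\theta t}\delta^j=2e^{\theta t}.$$
By \eqref{laplace}, $d_{T'}(3t)\leq4e^{-2\theta t}=8\delta.$ Finally, \eqref{rank} gives $d_T(3t)\leq8\delta+d_X(a)\leq10\delta.$
\end{proof}

\begin{thm}\label{chain} Let $x_k,$ $k\geq1,$ be independent random variables and write $g_p=g_p(X).$
\begin{enumerate}[{\rm (i)}]
\item If the $x_k$ are symmetrically distributed, then $g_2\preceq Q\preceq S\preceq Kg_2.$
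\item If the $x_k$ are mean zero, then $\widehat{g_2}\preceq\widehat Q\preceq\widehat S\preceq K\widehat{g_2}.$
\item If the $x_k$ are positive, then $g_1\preceq S\preceq Kg_1.$
\end{enumerate}
In each line, if one term is well defined and finite, then so are all the others.
\end{thm}
\begin{proof} Each relation below is proved together with the fact that its left hand side is defined whenever its right hand side is. This gives the last assertion.

We have $g_2(X)^2\leq2g_1(X^2).$ So Lemma \ref{positive}, applied to the $x_k^2,$ gives $g_2\preceq Q$ for every independent sequence.

(i) Use Lemma \ref{square} with $m_k=0,$ and Lemma \ref{kruglov}, in which $\tau(u_k)=0.$

(ii) Let $z_k=x_k-m_k,$ so that $\tau(z_k)=-m_k.$ For finite sums, we have $(\sum m_kz_k)^2\leq(\sum m_k^2)(\sum z_k^2),$ and therefore
$$\sum m_k^2=-\tau\Big(\sum m_kz_k\Big)\leq\Big(\sum m_k^2\Big)^{\frac12}\|Q^\circ\|_1.$$
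Thus $\sum_km_k^2\leq\|Q^\circ\|_1^2.$ Since $x_k^2\leq2z_k^2+2m_k^2,$ we get $Q^2\leq2(\widehat{Q^\circ})^2.$ By Lemma \ref{square}, $Q\preceq\widehat S,$ and hence $\widehat Q\preceq\widehat S.$

For the last relation, note that in Lemma \ref{kruglov}
$$\sum_k|\tau(u_k)|=\sum_k|\tau(x_k-u_k)|\leq\int_0^1\mu(X)\leq\|g_2\|_1\leq\widehat{g_2}\preceq K\widehat{g_2}.$$
That lemma now gives $S\preceq K\widehat{g_2}.$ By \eqref{K facts}, $\|S\|_1\lesssim\|g_2\|_1,$ so that $\widehat S\preceq K\widehat{g_2}$ as well.

(iii) The first relation is Lemma \ref{positive}. The second one follows from Lemma \ref{kruglov}, because $g_2\leq g_1$ and $0\leq\sum_k\tau(u_k)\leq\rho_1(X)\leq g_1\preceq Kg_1.$
\end{proof}

\section{Johnson-Schechtman and Khinchine inequalities for symmetric spaces}\label{space section}

The necessity of the Kruglov property is a commutative matter and is essentially known \cite{AS05,A08,ASZ}. We include a proof because we assume neither that $E$ is normed nor that it has the Fatou property.

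Fix $0\leq f\in E$ and numbers $0\leq\alpha_k\leq\frac12$ with $\sum_k\alpha_k=1.$ Let $f_k$ be copies of $f$ and let $\eta_k$ be $\{0,1\}$-valued with $\E\eta_k=\alpha_k,$ all classically independent. Put $y_k=\eta_kf_k,$ let $\{y_k'\}$ be an independent copy of $\{y_k\},$ and set
\begin{equation}\label{test}
x_k=y_k-y_k',\qquad Y=\sum_ky_k,\qquad Y'=\sum_ky_k'.
\end{equation}
The $x_k$ are independent and symmetrically distributed. Almost surely, only finitely many terms of these series are nonzero.

\begin{lem}\label{test lemma} For the sequence \eqref{test}, we have $d_X\leq2d_f,$ $g_2(X)\preceq f$ and $Y\preceq S.$ If $\alpha_k=\frac1{k(k+1)},$ then $Kf\preceq Y.$
\end{lem}
\begin{proof} Since $|x_k|\leq\max\{y_k,y_k'\},$ we have $d_X\leq2d_f.$ Thus $\mu(s,X)\leq\mu(s/2,f)$ and $\rho_2(X)\leq\sqrt2\mu(\frac12,f),$ which gives $g_2(X)\preceq f.$ Also, $\PP(Y'=0)\geq\prod_k(1-\alpha_k)\geq\prod_k4^{-\alpha_k}=\frac14,$ so $d_Y\leq4d_S.$

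Let $\alpha_k=\frac1{k(k+1)}.$ The variable $Y$ is distributed as $\sum_{i\leq N'}f_i,$ where $N'=\sum_k\eta_k.$ For $n\geq1,$
$$\PP(N'\geq n)\geq\prod_{k\leq n}\alpha_k=\frac1{n!(n+1)!}\geq\frac1{(2n)!}\geq\PP(N\geq2n).$$
So $N$ and $N'$ can be coupled, independently of the $f_i,$ in such a way that $N\leq2N'+1.$ Splitting $\sum_{i\leq2N'+1}f_i$ into blocks of lengths $N',$ $N'$ and $1,$ we get $d_{Kf}(3t)\leq2d_Y(t)+d_f(t).$ It remains to note that $d_f=2d_{y_1}\leq2d_Y.$
\end{proof}

\begin{proof}[Proof of Theorems \ref{js thm} and \ref{pos thm}] If $E\subset L_1,$ then $\|\widehat z\|_E\approx_E\|z\|_E.$ So, under either assumption of Theorem \ref{js thm}, Theorem \ref{chain}, \eqref{dom E} and \eqref{g norms} give
\begin{equation}\label{norm chain}
\|X\|_{Z_E^2}\lesssim_E\|Q\|_E\lesssim_E\|S\|_E\lesssim_E\|K\|_{E\to E}\|X\|_{Z_E^2}.
\end{equation}
The Kruglov property is needed only in the last step. Similarly, for positive sequences,
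$$\|X\|_{Z_E^1}\lesssim_E\|S\|_E\lesssim_E\|K\|_{E\to E}\|X\|_{Z_E^1}.$$

For the converse assertions, take $\alpha_k=\frac1{k(k+1)}$ in \eqref{test}. Under the hypothesis of Theorem \ref{js thm} (iii), Lemma \ref{test lemma} gives
$$\|Kf\|_E\lesssim_E\|S\|_E\leq A\|X\|_{Z_E^2}\lesssim_EA\|f\|_E.$$
In the positive case, use the $y_k$ themselves. Their disjoint sum is equimeasurable with $f,$ so an upper estimate with constant $A$ gives $\|Kf\|_E\lesssim_E\|Y\|_E\leq A\|f\|_E.$ Since $|Kf|\leq K|f|,$ it was enough to consider $f\geq0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{kh thm}] Both inequalities are contained in \eqref{norm chain}. Conversely, suppose that $\|S\|_E\leq A\|Q\|_E$ for all independent symmetrically distributed sequences.

First take $\alpha_1=\dots=\alpha_n=\frac1n,$ $n\geq2,$ in \eqref{test}, and write $Y_n,Y_n'$ for the sums. They have finite quasi-norm. The function $M=\max_k|x_k|$ satisfies $d_M\leq2d_f,$ and
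$$Q\leq\big(M(Y_n+Y_n')\big)^{\frac12}\leq\varepsilon(Y_n+Y_n')+\varepsilon^{-1}M,\qquad\varepsilon>0.$$
By Lemma \ref{test lemma}, $\|Y_n\|_E\lesssim_EA(\varepsilon\|Y_n\|_E+\varepsilon^{-1}\|f\|_E).$ Taking $\varepsilon$ to be a small multiple of $1/A,$ we obtain $\|Y_n\|_E\lesssim_EA^2\|f\|_E.$

Now take $\alpha_k=\frac1{k(k+1)},$ and let $y_1^*\geq y_2^*\geq\dots$ be the pointwise rearrangement of $\{y_k\}.$ We have $\|y_2^*\|_E\leq\|y_1^*\|_E\leq\|f\|_E.$ For $n\geq2,$
$$\PP(y_{2n}^*>t)\leq\frac{d_f(t)^{2n}}{(2n)!}\leq\Big(\frac{d_f(t)}n\Big)^n\leq\PP(Y_n>nt),$$
so that $\|y_{2n}^*\|_E\lesssim_EA^2\|f\|_E/n.$ In the estimate
$$\Big(\sum_ky_k^2\Big)^{\frac12}\leq\sum_{j\geq0}2^{j/2}y_{2^j}^*,$$
the quasi-norms of the terms on the right therefore decay geometrically. By the Aoki-Rolewicz theorem, this series converges in $E.$ The same applies to the $y_k',$ whence $\|Q\|_E\lesssim_{E,A}\|f\|_E.$ By Lemma \ref{test lemma},
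$$\|Kf\|_E\lesssim_E\|S\|_E\leq A\|Q\|_E\lesssim_{E,A}\|f\|_E.\qedhere$$
\end{proof}

\begin{rmk}\label{L1 rmk} If $E\not\subset L_1,$ there are bounded $f\geq0$ with $\int f=1$ and $\|f\|_E$ arbitrarily small. Let $f_1,f_2$ be classically independent copies of $f.$ The mean zero variables $x_1=f_1-1$ and $x_2=1-f_2$ satisfy $\|S\|_E\leq2\kappa\|f\|_E,$ whereas $\|x_1\|_E\geq\kappa^{-1}-\|f\|_E.$ So the lower estimates for mean zero sequences fail in every such $E.$
\end{rmk}

\begin{rmk} The mean zero case of \eqref{norm chain} extends to non-self-adjoint $x_k$ affiliated with independent algebras, with $x_k^2$ replaced by either $|x_k|^2$ or $|x_k^*|^2.$ For the first inequality, apply Lemma \ref{positive} to these squares. For the other two, treat the real and imaginary parts separately and use $|x_k|^2+|x_k^*|^2=2(\Re x_k)^2+2(\Im x_k)^2.$
\end{rmk}

\section{Johnson-Schechtman and Khinchine inequalities for modulars}\label{modular section}

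An Orlicz function is a nonzero convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0.$ It satisfies the $\Delta_2$-condition if $\Phi(2t)\lesssim_\Phi\Phi(t)$ for all $t>0.$ In that case, there is $q<\infty$ such that $\Phi(rt)\lesssim_\Phi r^q\Phi(t)$ for $r\geq1.$

\begin{proof}[Proof of Theorem \ref{mod thm}] Assume the $\Delta_2$-condition. Since $\tau(\Phi(|x|))=\int_0^1\Phi(\mu(x)),$ the relation $x\preceq y$ implies $\tau(\Phi(|x|))\lesssim_\Phi\tau(\Phi(|y|)).$ By Jensen's inequality, $\tau(\Phi(\widehat z))\approx_\Phi\tau(\Phi(|z|)).$ Moreover, $\Phi(\sum_{i\leq n}t_i)\leq\sum_{i\leq n}\Phi(nt_i),$ so that
$$\E\Phi(Kg)\lesssim_\Phi\E(N^{q+1})\int_0^1\Phi(g),\qquad g\geq0.$$
Hence all the terms in each line of Theorem \ref{chain} have equivalent $\Phi$-moments. By \eqref{g norms},
$$\int_0^1\Phi(g_p)\approx_\Phi\int_0^1\Phi(\widehat{g_p})\approx_\Phi\int_0^1\Phi(\mu(s,X))ds+\Phi(\|X\|_{L_1+L_p}),\qquad p=1,2.$$
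This proves (i), (ii) and (iii).

Conversely, apply (i) to two classically independent variables taking the values $0$ and $t$ with probability $\frac12$ each. This gives $\frac14\Phi(2t)\lesssim_\Phi2\Phi(t).$ Applying (ii) or (iii) to $tr_1,\dots,tr_4,$ where the $r_k$ are Rademacher functions, we get $\frac18\Phi(4t)\lesssim_\Phi2\Phi(2t).$ In each case, the $\Delta_2$-condition follows.
\end{proof}

\end{document}
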